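\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rae}{\R_{an,exp}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sub}{\subseteq}
\newcommand{\tra}[1]{{}^{t}\!{#1}}
\newcommand{\teta}[2]{\vartheta\!\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\DeclareMathOperator{\tr}{tr}
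\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Theta functions and Fourier series]{A short proof of the definability of restricted theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peterzil and Starchenko proved that the Riemann theta functions, suitably
restricted, are definable in $\Rae$, and that the same is true of the projective
embeddings of $Sp(2g,\Z)\backslash\CH_g$ and of families of abelian varieties. We
derive all three results from one elementary statement: an absolutely convergent
Fourier series on $\CH_g$ whose frequencies are positive semidefinite, with bounded
denominators, is definable on every Siegel set.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the definability theorems of Peterzil and
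Starchenko \cite{PS}. These theorems bring moduli of abelian varieties within reach
of o-minimality, and they are an ingredient in the proof of the Ax--Lindemann theorem
for $\mathcal A_g$ in \cite{PT}; see \cite[\S6]{Pila} for a recent account. In
dimension one, definability can be read off from $q$-expansions (see \cite{wp}). We
show that it can be read off from Fourier expansions in every dimension.

\medskip

Let us fix the setting. The Siegel half-space $\CH_g$ consists of the complex
symmetric $g\times g$ matrices with positive definite imaginary part, and
$\fF_g\sub\CH_g$ is Siegel's fundamental set for $Sp(2g,\Z)$. A \emph{polarization
type} is a matrix $D=\diag(d_1,\dots,d_g)$ of positive integers with
$d_1|d_2|\cdots|d_g$. To $D$ and $\tau\in\CH_g$ one attaches an abelian variety and
its fundamental parallelogram,
\[
\CE^D_\tau=\C^g/(\tau\Z^g+D\Z^g),\qquad
E^D_\tau=\{\tau r+Ds: r,s\in[0,1)^g\}.
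\]
Throughout, \emph{definable} means definable, with parameters, in $\Rae$.

The three statements below contain Theorems 1.1--1.3 of \cite{PS} (we follow the
numbering of the arXiv version). In the first, $F:\CH_g\to\PP^m(\C)$ is a map whose
coordinates are modular forms for $Sp(2g,\Z)$, of equal weight and with no common
zero. The main example is the map inducing the Baily--Borel embedding of
$Sp(2g,\Z)\backslash\CH_g$, see \cite{BB}.

\begin{thm}\label{main1}
The map $F$ is definable on some open semialgebraic set $U$ with
$\fF_g\sub U\sub\CH_g$.
\end{thm}

\begin{thm}\label{main2}
Let $D$ be a polarization type and let $\fF$ be a union of finitely many
$Sp(2g,\Z)$-translates of $\fF_g$. Then $\fF$ has an open semialgebraic neighborhood
$U\sub\CH_g$ carrying a definable family of maps
$h^D_\tau:E^D_\tau\to\PP^m(\C)$, $\tau\in U$, each of which gives a holomorphic
embedding of $\CE^D_\tau$.
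\end{thm}

The fundamental set $\fF^D_g$ used in \cite{PS} for polarizations of type $D$ is
such a union. The central result is the third one.

\begin{thm}\label{main3}
For every polarization type $D$ and all $a,b\in\R^g$, the theta function
$\teta ab(z,\tau)$ is definable on
\[
\{(z,\tau):\tau\in\fF_g,\ z\in E^D_\tau\},
\]
and also on an open neighborhood of this set.
\end{thm}

We obtain all three from Theorem \ref{fourier}, the statement on Fourier series
quoted in the abstract. Summation by parts shows that each point of a Siegel set has
the form $\sigma+i\sum t_lB_l$. Here $\sigma$ lies in a fixed compact subset of
$\CH_g$, the $B_l$ are finitely many fixed integral positive semidefinite matrices,
and $t_l\geq0$. We treat $\sigma$ and the $q_l=e^{-2\pi t_l}$ as independent
variables. The Fourier series then becomes a power series in $q$ which converges
beyond the closed unit polydisc, so it is a restricted analytic function of
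$(\sigma,q)$. Modular forms are Fourier series of this kind. So is
$\vartheta(z,\tau)$, up to an exponential factor, once $\tau$ and $z$ are placed in a
single matrix of size $g+1$.

\medskip

The proof in \cite{PS} starts from the polyhedrality of Minkowski's reduction
domain. It builds a cone in the variables $(\im z,\im\tau)$, shifts this cone, shows
by Gaussian estimates that a suitable multiple of $\vartheta$ is bounded on the
resulting tube, and applies Riemann's extension theorem. Modular forms are then
reached through Igusa's theorem that they are algebraic over theta constants. The
argument below needs none of these steps. Later proofs cover more general spaces and
use more theory. Klingler, Ullmo and Yafaev \cite{KUY} treat all arithmetic varieties
by means of toroidal compactifications, and Gao \cite[\S10.1]{Gao} treats mixed
Shimura varieties. The definability of period maps in \cite{BKT} and \cite{BBKT}
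relies on the asymptotic theory of variations of Hodge structure.

Several of our ingredients are borrowed. Exponentiating along the generators of a
rational cone is the basic device of \cite[\S5]{PS} and of toroidal
compactification. The comparison between Siegel sets and rational polyhedral cones
is classical, see \cite[Chapter II]{AMRT} and \cite[\S3]{KUY}; Proposition
\ref{cone} is a version of it with a direct proof. The passage from $g$ to $g+1$ is
the usual Fourier--Jacobi construction, as in \cite{EZ}. The saving comes from two
choices. Keeping the compact variable $\sigma$ separate reduces the analysis to one
termwise comparison, and passing to $g+1$ makes any separate estimate in $z$
unnecessary.

\medskip

The structure $\Rae$ is o-minimal by \cite{DM}, but our proofs use only its
definition.

\section{Conventions and notation}

Vectors are columns, $\tra A$ is the transpose of $A$, and $A[x]=\tra xAx$. The
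largest absolute value of an entry of a vector or matrix is denoted by $\|\cdot\|$.
We write $\Sym(g,\Z)$ for the integral symmetric $g\times g$ matrices. For real
symmetric matrices, $A\geq0$ means that $A$ is positive semidefinite, and $A>B$ that
$A-B$ is positive definite. Recall that $\tr(AB)\geq0$ whenever $A,B\geq0$. We put
$\e(w)=\exp(2\pi iw)$. A map is \emph{definable on} a set if its restriction to that
set is definable.

Besides semialgebraic maps and the real exponential, we use two kinds of definable
functions. Both come directly from the definition of $\Rae$.
\begin{enumerate}[(D1)]
\item A holomorphic function is definable on each compact semialgebraic subset of
its domain.
\item The function $\e(w)$ is definable on each strip $|\re w|\leq R$.
\end{enumerate}

\section{Siegel sets and theta functions}

This section collects classical material.

\subsection{Siegel sets}
Completing squares, we write a positive definite matrix $Y$ uniquely as
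\begin{equation}\label{jacobi}
Y=u\,\diag(\lambda_1,\dots,\lambda_g)\,\tra u=\sum_{j=1}^g\lambda_j\,u_j\,\tra u_j .
\end{equation}
Here $\lambda_j>0$, and $u$ is a lower triangular unipotent matrix with columns
$u_1,\dots,u_g$. The $\lambda_j$ and $u$ are continuous rational functions of $Y$.

\begin{defn}
For $R>1$, the \emph{Siegel set} $\fS_g(R)$ is the set of $X+iY\in\CH_g$ with
\[
\|X\|<R,\qquad \|u\|<R,\qquad 1<R\lambda_1,\qquad
\lambda_j<R\lambda_{j+1}\quad(1\leq j<g).
\]
\end{defn}

These sets are open and semialgebraic, and they increase with $R$. The following is
all that we need to know about $\fF_g$; see \cite[\S\S2--3]{Klingen} or
\cite[Chapter V, \S4]{Igusa}.

\begin{fact}\label{reduced}
The set $\fF_g$ is semialgebraic. There is a constant $c$, depending only on $g$,
such that every $X+iY\in\fF_g$ satisfies $\|X\|\leq\frac12$ and
\begin{gather*}
\tfrac{\sqrt3}{2}\leq Y_{11}\leq\dots\leq Y_{gg},\qquad
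|Y_{kj}|\leq\tfrac12Y_{jj}\quad(k\neq j),\\
Y_{11}\cdots Y_{gg}\leq c\det Y.
\end{gather*}
\end{fact}

We recall the proof of its standard consequence.

\begin{claim}\label{contain}
$\fF_g\sub\fS_g(R)$ for all large $R$.
\end{claim}

\begin{proof}
We have $\lambda_1=Y_{11}\geq\sqrt3/2$. Since $\lambda_j\leq Y_{jj}$ and
$\prod\lambda_j=\det Y$, we also have $Y_{jj}\leq c\lambda_j$. Hence
$\lambda_l\leq c\lambda_j$ whenever $l\leq j$. For $k>j$, the identity
$Y_{kj}=\lambda_ju_{kj}+\sum_{l<j}\lambda_lu_{kl}u_{jl}$ now gives
$|u_{kj}|\leq\frac c2+c\sum_{l<j}|u_{kl}u_{jl}|$. This bounds $u$, by induction on
$j$.
\end{proof}

\subsection{Theta functions}
For $a,b\in\R^g$ and $(z,\tau)\in\C^g\times\CH_g$, put
\[
\teta ab(z,\tau)=\sum_{n\in\Z^g}\e\bigl(\tfrac12\tau[n+a]+\tra{(n+a)}(z+b)\bigr),
\qquad \vartheta=\teta00 .
\]
The series converge absolutely and define holomorphic functions
\cite[Chapter II, \S1]{Mumford}. Expanding the exponent gives
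\begin{equation}\label{char}
\teta ab(z,\tau)=\e\bigl(\tfrac12\tau[a]+\tra a(z+b)\bigr)\,
\vartheta(z+\tau a+b,\tau).
\end{equation}

\begin{ntn}
For $V\sub\CH_g$ and $L>0$, let
\[
\CX_L(V)=\{(\tau r+s,\tau):\tau\in V,\ r,s\in\R^g,\ \|r\|<L,\ \|s\|<L\}.
\]
\end{ntn}

The map $(r,s,\tau)\mapsto(\tau r+s,\tau)$ is a semialgebraic homeomorphism from
$\R^{2g}\times\CH_g$ onto $\C^g\times\CH_g$. So $\CX_L(V)$ is open and semialgebraic
if $V$ is. When $L>d_g$, it contains all $(z,\tau)$ with $\tau\in V$ and $z$ in the
closure of $E^D_\tau$.

\section{Definability of Fourier series}

We first describe Siegel sets in linear terms.

\begin{prop}\label{cone}
For every $R>1$ there are a compact semialgebraic set $K\sub\CH_g$ and positive
semidefinite $B_1,\dots,B_k\in\Sym(g,\Z)$ such that each $\tau\in\fS_g(R)$ can be
written as
\begin{equation}\label{decomp}
\tau=\sigma+i(t_1B_1+\dots+t_kB_k),\qquad \sigma\in K,\quad t_1,\dots,t_k\geq0 .
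\end{equation}
\end{prop}

\begin{proof}
For a lower triangular unipotent $u$ and $1\leq j\leq g$, put
\[
P_j=P_j(u)=\sum_{m=j}^gR^{-m}\,u_m\,\tra u_m ,
\]
and put $P_{g+1}=0$. Let $S_j$ be the space of real symmetric matrices whose first
$j-1$ rows and columns vanish. Let $S_j^+$ be the open subset of $S_j$ on which the
remaining block is positive definite. The vectors $u_j,\dots,u_g$ form a basis of
$\{0\}^{j-1}\times\R^{g-j+1}$, so $P_j\in S_j^+$. Thus
\[
Q_j=\{P_j(u):\|u\|\leq R\}
\]
is a compact semialgebraic subset of $S_j^+$. Cover it by finitely many closed boxes
of $S_j$ that lie in $S_j^+$ and have rational vertices. Let $B_1,\dots,B_k$ be the
vertices of all these boxes, for all $j$, multiplied by a common denominator. A box
is the convex hull of its vertices, so every element of every $Q_j$ is a nonnegative
combination of the $B_l$.

Now let $\tau=X+iY\in\fS_g(R)$, with $Y$ as in \eqref{jacobi}. Put $\mu_0=1$ and
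$\mu_j=R^j\lambda_j$. The definition of $\fS_g(R)$ gives
$\mu_0<\mu_1<\dots<\mu_g$, and summation by parts gives
\[
Y=\sum_{j=1}^g\mu_j(P_j-P_{j+1})=P_1+\sum_{j=1}^g(\mu_j-\mu_{j-1})P_j .
\]
The last sum is a nonnegative combination of the $B_l$. So we may take
$\sigma=X+iP_1$ and $K=\{X+iP:\|X\|\leq R,\ P\in Q_1\}$.
\end{proof}

\begin{thm}\label{fourier}
Let $N$ be a positive integer and let
\[
f(\tau)=\sum_Tc(T)\,\e\bigl(\tr(T\tau)\bigr),\qquad c(T)\in\C,
\]
where $T$ runs over the positive semidefinite matrices in $\frac1N\Sym(g,\Z)$. If
the series converges absolutely at each point of $\CH_g$, then $f$ is definable on
every Siegel set $\fS_g(R)$.
\end{thm}

\begin{proof}
Take $K$ and $B_1,\dots,B_k$ from Proposition \ref{cone}. After multiplying the
$B_l$ by $N$, all the numbers $\tr(TB_l)$ are nonnegative integers. Hence each term
of
\[
\tilde f(\sigma,q)=\sum_Tc(T)\,\e\bigl(\tr(T\sigma)\bigr)\,
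q_1^{\tr(TB_1)}\cdots q_k^{\tr(TB_k)}
\]
is a holomorphic function on $\CH_g\times\C^k$. Put $B=\sum B_l$. Since $K$ is
compact, for small $\varepsilon>0$ the open set
\[
W=\{(\sigma,q)\in\CH_g\times\C^k:\ \im\sigma>\varepsilon(I+B),\
\|q\|<e^{2\pi\varepsilon}\}
\]
contains $K\times[0,1]^k$. On $W$, the term indexed by $T$ has absolute value at
most
\[
|c(T)|\exp\bigl(-2\pi\tr(T(\im\sigma-\varepsilon B))\bigr)
\leq|c(T)|\exp(-2\pi\varepsilon\tr T).
\]
The right side is the absolute value of the corresponding term of
$f(i\varepsilon I)$, so it is summable. Therefore $\tilde f$ is holomorphic on $W$,
and by (D1) it is definable on $K\times[0,1]^k$.

For every representation \eqref{decomp} of a point $\tau$, we have, term by term,
\[
f(\tau)=\tilde f(\sigma,e^{-2\pi t_1},\dots,e^{-2\pi t_k}).
\]
So for $\tau\in\fS_g(R)$, the equality $f(\tau)=w$ holds if and only if there are
$\sigma$ and $t_1,\dots,t_k$ satisfying \eqref{decomp} with
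$\tilde f(\sigma,e^{-2\pi t_1},\dots,e^{-2\pi t_k})=w$. This is a definable
condition on $(\tau,w)$.
\end{proof}

\section{Definability of theta functions}

We now apply Theorem \ref{fourier} in degree $g+1$.

\begin{thm}\label{theta}
For all $R>1$ and $L>0$, the function $\vartheta$ is definable on
$\CX_L(\fS_g(R))$.
\end{thm}

\begin{proof}
Increasing one of the two constants, we may assume that $L=R$. For $n\in\Z^g$ let
\[
T_n=\frac12\begin{pmatrix}n\,\tra n&n\\ \tra n&1\end{pmatrix}
\in\tfrac12\Sym(g+1,\Z).
\]
Then $T_n\geq0$. For
$\Omega=\left(\begin{smallmatrix}\tau&z\\ \tra z&w\end{smallmatrix}\right)
\in\CH_{g+1}$ we have $\tau\in\CH_g$ and
$\tr(T_n\Omega)=\frac12\tau[n]+\tra nz+\frac12w$. So the series
\[
f(\Omega)=\sum_{n\in\Z^g}\e\bigl(\tr(T_n\Omega)\bigr)=\e(w/2)\,\vartheta(z,\tau)
\]
converges absolutely. By Theorem \ref{fourier}, $f$ is definable on every Siegel set
of $\CH_{g+1}$.

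Let $(z,\tau)\in\CX_R(\fS_g(R))$. Write $z=\tau r+s$ and $\tau=X+iY$, with $Y$ as in
\eqref{jacobi}, and put
\[
v=Y[r]+\lambda_g,\qquad
\Omega=\begin{pmatrix}\tau&z\\ \tra z&iv\end{pmatrix}.
\]
Both $v$ and $\Omega$ are semialgebraic functions of $(z,\tau)$. We have
\[
\re\Omega=\begin{pmatrix}X&Xr+s\\ \tra{(Xr+s)}&0\end{pmatrix},\qquad
\im\Omega=\begin{pmatrix}Y&Yr\\ \tra rY&Y[r]+\lambda_g\end{pmatrix},
\]
and the decomposition \eqref{jacobi} of $\im\Omega$ is
\[
\im\Omega=\tilde u\,\diag(\lambda_1,\dots,\lambda_g,\lambda_g)\,\tra{\tilde u},
\qquad \tilde u=\begin{pmatrix}u&0\\ \tra r\,u&1\end{pmatrix}.
\]
It follows that $\Omega\in\fS_{g+1}\bigl((g+1)R^2\bigr)$. Hence
$\vartheta(z,\tau)=e^{\pi v}f(\Omega)$ is a definable function of $(z,\tau)$.
\end{proof}

\begin{cor}\label{thetachar}
For all $R>1$ and $L,A>0$, the map $(a,b,z,\tau)\mapsto\teta ab(z,\tau)$ is definable
on the set given by $\|a\|,\|b\|\leq A$ and $(z,\tau)\in\CX_L(\fS_g(R))$.
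\end{cor}

\begin{proof}
Use \eqref{char}. On this set $\re\tau$ and $\re z$ are bounded, so the first factor
is definable by (D2). The point $(z+\tau a+b,\tau)$ lies in $\CX_{L+A}(\fS_g(R))$,
so the second factor is definable by Theorem \ref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $L>d_g$, and take $R$ as in Claim \ref{contain}. The set in the theorem is a
semialgebraic subset of the open set $\CX_L(\fS_g(R))$, on which $\teta ab$ is
definable by Corollary \ref{thetachar}.
\end{proof}

\section{Projective embeddings of moduli spaces and families}

A matrix
$M=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)
\in Sp(2g,\Z)$ acts on $\CH_g$ and on $\C^g\times\CH_g$ by the semialgebraic
bijections
\[
M\cdot\tau=(\alpha\tau+\beta)(\gamma\tau+\delta)^{-1},\qquad
M\cdot(z,\tau)=\bigl(\tra{(\gamma\tau+\delta)}^{-1}z,\ M\cdot\tau\bigr).
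\]

\subsection{Modular forms}
Let $\Gamma\leq Sp(2g,\Z)$ be a subgroup containing all matrices congruent to the
identity modulo $N$. A \emph{modular form} of weight $k$ for $\Gamma$ is a
holomorphic function $\phi$ on $\CH_g$ with
$\phi(M\cdot\tau)=\det(\gamma\tau+\delta)^k\phi(\tau)$ for all $M\in\Gamma$. For
$g=1$ we require, as usual, holomorphy at the cusps.

\begin{thm}\label{modular}
Every modular form for $\Gamma$ is definable on every Siegel set.
\end{thm}

\begin{proof}
The form $\phi$ is holomorphic and invariant under translation by $N\Sym(g,\Z)$. It
therefore has an absolutely convergent expansion $\sum c(T)\,\e(\tr(T\tau))$ on
$\CH_g$, with $T\in\frac1{2N}\Sym(g,\Z)$. To apply Theorem \ref{fourier} we need
$c(T)=0$ unless $T\geq0$. For $g=1$ this is part of the definition. For $g\geq2$ it
is Koecher's principle (see \cite[\S4]{Klingen}), whose short proof we recall.

If $T$ is not positive semidefinite, choose $x\in\Z^g$ with $T[x]<0$, and a nonzero
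$y\in\Z^g$ orthogonal to $x$. For $m\in\Z$, the matrix $A_m=I+mNx\,\tra y$ has
determinant $1$ and is congruent to $I$ modulo $N$. So
$\phi(A_m\tau\,\tra A_m)=\phi(\tau)$, and hence $c(\tra A_mTA_m)=c(T)$. But
$\tr(\tra A_mTA_m)\to-\infty$ as $m\to\infty$, so convergence at $\tau=iI$ forces
$c(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $U=\fS_g(R)$ as in Claim \ref{contain}, and apply Theorem \ref{modular} to each
coordinate of $F$.
\end{proof}

\subsection{Families of abelian varieties}
As in \cite{PS}, the passage from theta functions to embeddings uses two classical
theorems. For a polarization type $D$, let $c_0,\dots,c_m$ represent the cosets of
$\Z^g$ in $D^{-1}\Z^g$, and put
\[
\varphi^D(z,\tau)=\bigl(\teta{c_0}{0}(z,\tau):\dots:\teta{c_m}{0}(z,\tau)\bigr).
\]

\begin{fact}[Lefschetz; {\cite[Chapter II, Theorem 1.3]{Mumford}}]\label{lef}
If $d_1\geq2$, the coordinates of $\varphi^D$ have no common zero on
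$\C^g\times\CH_g$. If $d_1\geq3$, then for each $\tau$ the map
$z\mapsto\varphi^D(z,\tau)$ induces a holomorphic embedding of $\CE^D_\tau$ into
$\PP^m(\C)$.
\end{fact}

\begin{fact}[Transformation formula; {\cite[8.6.1]{BL}}]\label{transf}
For $M\in Sp(2g,\Z)$, fix a holomorphic square root of $\det(\gamma\tau+\delta)$ and
put
\[
J_M(z,\tau)=\det(\gamma\tau+\delta)^{1/2}\,
\e\bigl(\tfrac12\,\tra z(\gamma\tau+\delta)^{-1}\gamma z\bigr).
\]
For all $a,b\in\R^g$ there are $a',b'\in\R^g$ and $\kappa\in\C^*$ such that, on
$\C^g\times\CH_g$,
\[
\teta ab\bigl(M\cdot(z,\tau)\bigr)=\kappa\,J_M(z,\tau)\,\teta{a'}{b'}(z,\tau).
\]
\end{fact}

Let $\CV$ be the $\C$-linear span of all the functions $\teta ab$.

\begin{prop}\label{proj}
Let $\theta_0,\dots,\theta_m\in\CV$ have no common zero, and let $U$ be a finite
union of $Sp(2g,\Z)$-translates of Siegel sets. Then $(\theta_0:\dots:\theta_m)$ is
definable on $\CX_L(U)$ for every $L>0$.
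\end{prop}

\begin{proof}
We may assume that $U=M\cdot\fS_g(R)$. Let $(z',\tau')=M\cdot(z,\tau)$, with
$z'=\tau'r'+s'$. Since $\tau'$ is symmetric,
$\tra{(\gamma\tau+\delta)}\,\tau'=\tra{(\alpha\tau+\beta)}$, and therefore
\[
z=\tra{(\gamma\tau+\delta)}\,z'
=\tau(\tra\alpha\,r'+\tra\gamma\,s')+(\tra\beta\,r'+\tra\delta\,s').
\]
Thus $M^{-1}$ maps $\CX_L(U)$ into $\CX_{L'}(\fS_g(R))$, where $L'=2g\|M\|L$.

By Fact \ref{transf} there are $\theta_j'\in\CV$ with
$\theta_j(M\cdot(z,\tau))=J_M(z,\tau)\,\theta_j'(z,\tau)$. The factor $J_M$ never
vanishes and does not depend on $j$, so
\[
(\theta_0:\dots:\theta_m)=(\theta_0':\dots:\theta_m')\circ M^{-1}.
\]
Each $\theta_j'$ is definable on $\CX_{L'}(\fS_g(R))$, by Corollary
\ref{thetachar}.
\end{proof}

In particular, for $d_1\geq2$ the map $\varphi^D$ is definable on $\CX_L(U)$. So is
the map $(z,\tau)\mapsto(\varphi^D(z,\tau),\varphi^D(0,\tau))$, which is used in
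\cite[\S8]{PS} to embed universal families. It remains to treat an arbitrary $D$.

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\fF=\bigcup_jM_j\cdot\fF_g$ and put $U=\bigcup_jM_j\cdot\fS_g(R)$, with $R$
as in Claim \ref{contain}. Define
\[
h^D_\tau(z)=\varphi^{4D}(4z,4\tau).
\]
Multiplication by $4$ is an isomorphism from $\CE^D_\tau$ onto $\CE^{4D}_{4\tau}$,
so $h^D_\tau$ embeds $\CE^D_\tau$ by Fact \ref{lef}.

For $c\in\R^g$ consider the following element of $\CV$:
\[
\theta_c=2^{-g}\sum_{b\in\{0,1/2\}^g}\e(-2\,\tra c\,b)\,\teta{2c}{b}.
\]
The average of $\e(\tra n\,b)$ over $b\in\{0,1/2\}^g$ is $1$ if $n\in2\Z^g$, and $0$
for all other $n\in\Z^g$. Hence
\[
\theta_c(2z,\tau)=\sum_{n\in2\Z^g}\e\bigl(\tfrac12\tau[n+2c]+2\,\tra{(n+2c)}z\bigr)
=\teta c0(4z,4\tau).
\]
So $h^D_\tau(z)=(\theta_{c_0}(2z,\tau):\dots:\theta_{c_m}(2z,\tau))$, where the
$c_j$ are the representatives chosen for the type $4D$. The $\theta_{c_j}$ have no
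common zero, by Fact \ref{lef}. If $\tau\in U$ and $z\in E^D_\tau$, then
$(2z,\tau)\in\CX_{2d_g+1}(U)$. By Proposition \ref{proj}, the family
$\{h^D_\tau:\tau\in U\}$ is definable.
\end{proof}

\end{document}
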